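\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\begin{abstract}
We show that every K\"ahler class on a compact K\"ahler manifold contains metrics from which the K-energy grows at least linearly along every non-trivial $C^2$ geodesic ray of K\"ahler metrics. This disproves the original, smooth form of Donaldson's conjecture that a class with no constant scalar curvature metric has a destabilising ray from every initial point.
\end{abstract}

\title[Smooth Destabilising Geodesic Rays]{On Donaldson's Conjecture for \\ Smooth Destabilising Geodesic Rays}
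\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\cH$ be the space of smooth functions $\phi$ with $\omega_\phi:=\omega+dd^c\phi>0$. A geodesic ray is a path $\phi_t=\Phi(\cdot,t)$, $t\ge 0$, that solves the complex Homogeneous Monge-Amp\`ere Equation (HMAE)
\begin{align}\label{eq:hmae}
\pi_X^*\omega+dd^c\Phi&\ge 0,\\
(\pi_X^*\omega+dd^c\Phi)^{n+1}&=0\nonumber
\end{align}
when $\Phi$ is regarded as a function of $x\in X$ and of a complex variable with real part $t$. We call the ray \emph{classical} if $\Phi\in C^2(X\times[0,\infty))$ and $\omega_{\phi_t}>0$ for all $t$, and \emph{trivial} if $\phi_t=\phi_0+ct$ for a constant $c$. Every smooth geodesic ray in $\cH$ is classical.

By analogy with the Hilbert--Mumford criterion, Donaldson \cite[Conjecture/Question 12]{Donaldson} proposed that the following three statements are equivalent.
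\begin{enumerate}
\item[(D1)] The class $[\omega]$ contains no constant scalar curvature K\"ahler (cscK) metric.
\item[(D2)] There is a smooth geodesic ray in $\cH$ along which the K-energy $\cM$ is strictly decreasing.
\item[(D3)] Such a ray starts from every point of $\cH$.
\end{enumerate}
Versions of this in which the rays are weak solutions of \eqref{eq:hmae} are now theorems. In this note we show that the conjecture as posed is false, and that it fails in every class to which (D1) applies.

\begin{theorem}\label{thm:imprecise}
On any compact K\"ahler manifold $(X,\omega)$ there is a $\phi\in\cH$ such that every non-trivial classical geodesic ray with $\phi_0=\phi$ satisfies
$$\liminf_{t\to\infty}\frac{\cM(\phi_t)}{t}>0.$$
In particular \textup{(D3)} never holds. The set of such $\phi$ is dense in $\cH$ for the $L^1$ topology, and contains balls of $\cH$ of arbitrarily large radius for the $C^0$ norm.
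\end{theorem}

Theorem \ref{thm:precise} gives a quantitative statement, in which the slope can be made to exceed any given multiple of the norm of the ray. We study envelopes and their contact sets, as in the work of Ross and Witt Nystr\"om on the maximal rank problem \cite{RWRank}. They observe that on $\mathbb P^1$ a potential whose pole uses up the whole K\"ahler class is rigid. This lets them prescribe the set on which an envelope touches the boundary data, and the shape of that set then controls the solution of the HMAE. We use a potential with many small poles, which is almost rigid on any K\"ahler manifold, to control the contact sets of all rays from $\phi$ at once. The proof occupies Section \ref{sec:main}, and Section \ref{sec:discussion} describes the picture behind it.

The failure has nothing to do with automorphisms. For example, Ross \cite{Ross} found products of curves of high genus with K\"ahler classes satisfying (D1), and these have no holomorphic vector fields. Nor does (D2) imply (D3). On the blow-up of $\mathbb P^2$ at a point, with its anticanonical class, the Futaki invariant is non-zero, so the flow of a suitable holomorphic vector field applied to an invariant metric gives a ray as in (D2). We stress that we do not decide whether (D1) implies (D2).

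\subsection{Comparison with other work}
The positive results all concern weak rays. After work of Darvas-He \cite{DarvasHe} on Fano manifolds, Chen-Cheng \cite{ChenCheng} proved that, in the absence of holomorphic vector fields, (D1) is equivalent to the existence from any initial point of a non-trivial finite energy ray along which $\cM$ does not increase. Darvas-Lu \cite{DarvasLu} showed that the existence of a cscK metric is equivalent to uniform stability along rays whose potentials have bounded Laplacian, issuing from a fixed point of $\cH$. Theorem \ref{thm:imprecise} shows that in neither result can the rays be required to be classical. From our initial points, classical rays report uniform stability whether or not there is a cscK metric. Smooth rays from well chosen initial points were constructed by Arezzo-Tian \cite{ArezzoTian}.

There are many negative results on the regularity of individual geodesics. Segments are $C^{1,1}$ by Chen \cite{Chen} and Chu-Tosatti-Weinkove \cite{CTW}, and need not be smooth by Lempert-Vivas \cite{LempertVivas}, Darvas-Lempert \cite{DarvasLempert}, Darvas \cite{Darvas} and Hu \cite{Hu}. Recently Xiao-Yao \cite{XiaoYao} and Guo-Sheng \cite{GuoSheng} showed that they can also fail to be K\"ahler. The closest results to ours are those of Ross-Witt Nystr\"om \cite{RWDiscs,RWRank}, who choose the initial metric on $\mathbb P^1$ so that the ray associated with a given point is irregular or degenerate. In all of these the geodesic is singled out in advance, by its endpoints or by its direction at infinity. In (D3) the direction is free, so one has to exclude all destabilising directions simultaneously. We know of no earlier counterexample to (D3).

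Several ingredients are borrowed. The Legendre transform of a ray is from \cite{Kiselman,RWRays}. The use of the topology of contact sets as an obstruction to regularity is from \cite{RWDiscs}, and Darvas \cite{Darvas} exploits the fact that a smooth geodesic preserves the Morse theory of its velocity. Our lower bound for $\cM$ adapts Tian's $\alpha$-invariant argument \cite{Tian}. Converting a K\"ahler ball into a logarithmic pole is a familiar way to estimate Seshadri constants (compare \cite{Lazarsfeld}).

\section{Main Theorem}\label{sec:main}

\subsection{Notation}
We set $dd^c=\frac{i}{2\pi}\partial\overline\partial$ and rescale $\omega$ so that $\int_X\omega^n=1$. We fix $\kappa\ge0$ with $-\kappa\omega\le\Ric(\omega)\le\kappa\omega$, where $\Ric(\omega)=-dd^c\log\omega^n$. In a coordinate chart we write $\beta=dd^c|z|^2$, so that $\int_{|z|<r}\beta^n=r^{2n}$. An $\omega$-plurisubharmonic ($\omega$-psh) function is by convention not identically $-\infty$. Its Lelong number $\nu(\psi,x)$ is the largest $c$ with $\psi\le c\log|z|^2+O(1)$ in coordinates centred at $x$.

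We use the following standard facts, for which see \cite{Demailly,GZ}.
\begin{enumerate}
\item[(F1)] For each $R$, the $\omega$-psh functions with $|\sup_X\psi|\le R$ form a compact subset of $L^1(X)$. A continuous $\omega$-psh function is a uniform limit of elements of $\cH$.
\item[(F2)] (Lelong) If $\psi$ is $\omega$-psh and $\{|z|<r\}$ is a coordinate ball centred at $x$, then
$$\int_{|z|<r}\omega_\psi\wedge\beta^{n-1}\ge\nu(\psi,x)\,r^{2n-2}.$$
If $\psi_k\to\psi$ in $L^1$ and $x_k\to x$, then $\limsup_k\nu(\psi_k,x_k)\le\nu(\psi,x)$.
\item[(F3)] (Skoda) If $\nu(\psi,x)<1/a$ for all $x\in X$, then $\int_Xe^{-a\psi}\omega^n<\infty$.
\item[(F4)] A closed set on which some $\omega$-psh function equals $-\infty$ has connected complement in $X$.
\end{enumerate}

For a classical ray $\Phi$ starting at $\phi\in\cH$ we put
$$h:=\dot\phi_0,\qquad m:=\max_Xh,\qquad \|\Phi\|:=\int_X(m-h)\,\omega_\phi^n.$$
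Lemma \ref{lem:transport} will show that $\|\Phi\|=0$ only for trivial rays.

\subsection{Statement of the Main Theorem}

\begin{theorem}\label{thm:precise}
Let $a>2n\kappa$ and $\phi\in\cH$. Suppose there are pairwise disjoint open sets $B_1,\dots,B_N\subset X$ such that
\begin{enumerate}
\item $\int_{B_j}\omega_\phi^n\le\frac1{2n+1}$ for each $j$;
\item if $\psi\le\phi$ is $\omega$-psh and equals $\phi$ at some point of $W:=X\setminus\bigcup_jB_j$, then all Lelong numbers of $\psi$ are less than $1/a$.
\end{enumerate}
Then every classical geodesic ray starting at $\phi$ satisfies
$$\liminf_{t\to\infty}\frac{\cM(\phi_t)}t\ \ge\ \Big(\frac a{2n}-2(n+1)\kappa\Big)\|\Phi\|.$$
\end{theorem}

Note that $W$ is compact, and is non-empty by (1) since $X$ is connected. In Section \ref{sec:example} we construct potentials satisfying (1) and (2) for every $a$.

\subsection{Envelopes}
Fix a classical ray $\Phi$ starting at $\phi$. If $\omega_{\phi_t}=\frac i{2\pi}g_{j\bar k}\,dz^j\wedge d\bar z^k$ locally, then \eqref{eq:hmae} reads
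\begin{equation}\label{eq:geodesic}
\ddot\phi_t=g^{j\bar k}\,\partial_j\dot\phi_t\,\partial_{\bar k}\dot\phi_t .
\end{equation}
In particular $\dot\phi_t(x)$ is non-decreasing in $t$.

\begin{definition}
For $\lambda\le m$ let
$$\psi_\lambda:=\inf_{t\ge0}\,(\phi_t-\lambda t).$$
\end{definition}

Clearly $\psi_\lambda\le\phi$. By convexity in $t$, the contact set is
\begin{equation}\label{eq:contact}
\{\psi_\lambda=\phi\}=\{h\ge\lambda\},
\end{equation}
which is non-empty. Kiselman's minimum principle \cite{Kiselman} says that the infimum over $\operatorname{Re}\tau>0$ of a plurisubharmonic function of $(z,\tau)$ that is independent of $\operatorname{Im}\tau$ is plurisubharmonic in $z$ or identically $-\infty$. Hence each $\psi_\lambda$ is $\omega$-psh.

The assumption that the ray is classical enters through the next lemma.

\begin{lemma}\label{lem:transport}
For all $T,\epsilon>0$ there is a continuous map $\Pi:X\times[0,T]\to X$ with $\Pi(x,0)=x$ and
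$$|h(\Pi(x,t))-\dot\phi_t(x)|<\epsilon\quad\text{for all }(x,t)\in X\times[0,T].$$
Consequently $h\le\dot\phi_t\le m$ for all $t$, and the ray is trivial if $\|\Phi\|=0$.
\end{lemma}

\begin{proof}
The function $\dot\Phi$ is $C^1$, and the time dependent real vector field
$$V:=-\operatorname{Re}\big(g^{j\bar k}\,\partial_{\bar k}\dot\phi_t\,\partial_j\big)$$
on $X$ is continuous. Equation \eqref{eq:geodesic} says that $(\partial_t+V)\dot\Phi=0$. Choose a smooth time dependent vector field $V'$ so close to $V$ that $|(V'-V)\dot\Phi|<\epsilon/T$ on $X\times[0,T]$. Let $\Pi(x,t)$ be the position at time $0$ of the trajectory of $V'$ that is at $x$ at time $t$. Along this trajectory $\dot\Phi$ has derivative $(V'-V)\dot\Phi$, which gives the estimate.

Letting $\epsilon\to0$ gives $\dot\phi_t\le m$, and $h\le\dot\phi_t$ by monotonicity. If $\|\Phi\|=0$ then $h\equiv m$, so $\dot\phi_t\equiv m$.
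\end{proof}

\begin{proposition}\label{prop:connected}
For every $\lambda<m$ the set $\{h>\lambda\}$ is connected.
\end{proposition}

\begin{proof}
Take $x,y\in\{h>\lambda\}$ and choose $\lambda'$ with $\lambda<\lambda'<\min(h(x),h(y))$. The set
$$P:=\{z\in X:\dot\phi_t(z)\le\lambda'\text{ for all }t\ge0\}$$
is closed and contains neither $x$ nor $y$. On $P$ we have $\phi_t-mt\le\phi-(m-\lambda')t$, and so $\psi_m=-\infty$ there. By (F4) there is a path $\gamma$ from $x$ to $y$ in $X\setminus P$. The open sets $\{\dot\phi_t>\lambda'\}$ increase with $t$ and their union is $X\setminus P$. Hence $\dot\phi_T>\lambda'$ along $\gamma$ for some $T>0$.

Now join $(x,0)$ to $(y,0)$ in $X\times[0,T]$ by following $\{x\}\times[0,T]$, then $\gamma\times\{T\}$, and then $\{y\}\times[0,T]$ backwards. We have $\dot\Phi>\lambda'$ on the whole of this path. Its image under the map $\Pi$ of Lemma \ref{lem:transport}, with $\epsilon=\lambda'-\lambda$, joins $x$ to $y$ inside $\{h>\lambda\}$.
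\end{proof}

\subsection{The K-energy}
For $u\in C^2(X)$ with $\omega_u>0$ set
$$e_j(u):=\int_X(-u)\,\omega_u^j\wedge\omega^{n-j},\qquad E(u):=-\frac1{n+1}\sum_{j=0}^ne_j(u).$$
The functional $E$ is the Monge-Amp\`ere energy. Its differential at $u$ is $\omega_u^n$, and it is affine along solutions of \eqref{eq:hmae} (see \cite{BBGZ}). Thus along a classical ray
\begin{equation}\label{eq:affine}
E(\phi_t)=E(\phi)+t\int_Xh\,\omega_\phi^n .
\end{equation}
The K-energy is given by the formula of Chen and Tian \cite{ChenEnergy,Tian},
$$\cM(u)=\int_X\log\Big(\frac{\omega_u^n}{\omega^n}\Big)\omega_u^n+\bar S\,E(u)-\sum_{j=0}^{n-1}\int_Xu\,\Ric(\omega)\wedge\omega_u^j\wedge\omega^{n-1-j},$$
where $\bar S=n\int_X\Ric(\omega)\wedge\omega^{n-1}$. This makes sense for $C^2$ potentials, and is unchanged when a constant is added to $u$.

\begin{lemma}\label{lem:energy}
If $u\le0$ and $a>0$, then
\begin{align}
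n\,e_n(u)&\ge-(n+1)E(u)-e_0(u),\label{eq:en}\\
\cM(u)&\ge(a-2n\kappa)\,e_n(u)-\log\int_Xe^{-au}\omega^n.\label{eq:M}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives
$$e_{j+1}(u)-e_j(u)=\int_X\tfrac i{2\pi}\partial u\wedge\overline\partial u\wedge\omega_u^j\wedge\omega^{n-1-j}\ge0,$$
so $0\le e_0(u)\le\dots\le e_n(u)$. Hence $-(n+1)E(u)\le e_0(u)+n\,e_n(u)$, which is \eqref{eq:en}.

Since $|\bar S|\le n\kappa$, the second term in the formula for $\cM(u)$ is at most $n\kappa\,e_n(u)$ in absolute value. So is the final sum, by the choice of $\kappa$. Jensen's inequality for the probability measure $\omega_u^n$ gives
$$\int_X\Big(-au-\log\frac{\omega_u^n}{\omega^n}\Big)\omega_u^n\le\log\int_Xe^{-au}\omega^n,$$
and \eqref{eq:M} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}
Let $\Phi$ be a classical ray starting at $\phi$, and consider the level
$$\lambda:=\max_Wh\le m.$$

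The set $\{h>\lambda\}$ lies in the disjoint union of the open sets $B_j$. By Proposition \ref{prop:connected} it is empty or connected, so it lies in just one of them. By hypothesis (1), the set $\{h\le\lambda\}$ then has $\omega_\phi^n$-measure at least $2n/(2n+1)$. As $m-h\ge m-\lambda$ on this set,
\begin{equation}\label{eq:level}
m-\lambda\le\Big(1+\frac1{2n}\Big)\|\Phi\|.
\end{equation}
On the other hand, by \eqref{eq:contact} the function $\psi_\lambda$ equals $\phi$ at a point of $W$. So hypothesis (2) and (F3) give
\begin{equation}\label{eq:integrable}
\int_Xe^{-a\psi_\lambda}\omega^n<\infty.
\end{equation}

Now normalise the ray by setting
$$u_t:=\phi_t-mt-\max_X\phi .$$
By Lemma \ref{lem:transport} we have $u_t\le0$, and $u_t(x_0)$ is independent of $t$ at any point $x_0$ with $h(x_0)=m$. Thus $\sup_Xu_t$ is bounded, and by (F1) so is $e_0(u_t)$. From \eqref{eq:affine} we get $E(u_t)=E(u_0)-t\|\Phi\|$. Therefore \eqref{eq:en} gives
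$$e_n(u_t)\ge\frac{n+1}n\,\|\Phi\|\,t-O(1)\quad\text{as }t\to\infty.$$
The definition of $\psi_\lambda$ gives $u_t\ge\psi_\lambda-(m-\lambda)t-\max_X\phi$. So by \eqref{eq:integrable} and \eqref{eq:level},
$$\log\int_Xe^{-au_t}\omega^n\le a(m-\lambda)t+O(1)\le a\Big(1+\frac1{2n}\Big)\|\Phi\|\,t+O(1).$$
We insert these two estimates in \eqref{eq:M}. Since $\cM(\phi_t)=\cM(u_t)$ and $a>2n\kappa$,
\begin{align*}
\liminf_{t\to\infty}\frac{\cM(\phi_t)}t&\ge\Big((a-2n\kappa)\frac{n+1}n-a\Big(1+\frac1{2n}\Big)\Big)\|\Phi\|\\
&=\Big(\frac a{2n}-2(n+1)\kappa\Big)\|\Phi\|.
\end{align*}
This proves the theorem.\qed

\subsection{A family of examples}\label{sec:example}
It remains to find potentials satisfying the hypotheses of Theorem \ref{thm:precise}. Let $\delta>0$ be small. In this section $C$ denotes a constant that depends only on $(X,\omega)$ and may change from line to line.

Around any point of $X$ there are coordinates in which $\omega=\beta$ at the origin. So every point is the centre of arbitrarily small coordinate balls $\{|z|<r\}$, of diameter at most $\delta$, such that
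\begin{equation}\label{eq:flat}
(1-\delta)\beta\le\omega\le(1+\delta)\beta
\end{equation}
near their closures. These are uniformly comparable to geodesic balls. By Vitali's covering theorem we can choose finitely many of them, $B_1,\dots,B_N$, with disjoint closures and with volumes $b_j:=\int_{B_j}\omega^n$ satisfying
$$\sum_jb_j\ge1-\delta.$$
Let $p_j$ be the centre and $r_j$ the radius of $B_j$. Then $r_j\le C\delta$ and $b_j\le(1+\delta)^nr_j^{2n}$.

Put $c_j:=(1-\delta)r_j^2$, and write $s=|z|^2/r_j^2$ on $B_j$. Define
$$G:=\begin{cases}c_j(\log s+1-s)&\text{on }B_j,\\ 0&\text{on }W=X\setminus\bigcup_jB_j.\end{cases}$$
This function is non-positive and is $C^1$ across each $\partial B_j$. On $B_j$ we have $dd^cG\ge-(1-\delta)\beta\ge-\omega$. Hence $G$ is $\omega$-psh, and $\nu(G,p_j)=c_j$.

The poles of $G$ use up almost all of the class, and the next lemma says that this leaves no room for a large pole anywhere.

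\begin{lemma}\label{lem:rigid}
If $\psi$ is $\omega$-psh and $\psi\le G+O(1)$, then $\nu(\psi,y)\le C\delta^{1/n}$ for every $y\in X$.
\end{lemma}

\begin{proof}
Consider the probability measure $\sigma:=\omega_\psi\wedge\omega^{n-1}$. Since $\nu(\psi,p_j)\ge c_j$, we get from \eqref{eq:flat} and (F2) that
$$\sigma(B_j)\ge(1-\delta)^{n-1}c_j\,r_j^{2n-2}=(1-\delta)^nr_j^{2n}\ge(1-C\delta)\,b_j.$$
Let $\rho:=\delta^{1/(2n)}\ge\delta$, and let $D$ be the geodesic ball of radius $\rho$ about $y$. Those $B_j$ that meet $D$ lie within distance $2\rho$ of $y$, so their total volume is at most $C\rho^{2n}=C\delta$. The remaining $B_j$ therefore have total volume at least $1-C\delta$, and total $\sigma$-measure at least $1-C\delta$. Hence $\sigma(D)\le C\delta$. Applying (F2) at $y$, in a chart from a fixed finite atlas, gives
$$\nu(\psi,y)\le C\rho^{2-2n}\sigma(D)\le C\delta^{1/n}.\qedhere$$
\end{proof}

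Our initial potentials are bounded perturbations of the truncations
$$G_L:=\max(G,-L),\qquad L>0,$$
which are continuous and $\omega$-psh.

\begin{proposition}\label{prop:example}
Let $a>0$, and let $\delta$ be sufficiently small in terms of $a$ and $(X,\omega)$. For every $R>0$ there is an $L_0$ such that, if $L\ge L_0$, then each $\phi\in\cH$ with $|\phi-G_L|\le R$ satisfies \textup{(1)} and \textup{(2)} of Theorem \ref{thm:precise}.
\end{proposition}

\begin{proof}
We begin with (2), taking $\delta$ so small that the bound in Lemma \ref{lem:rigid} is less than $1/a$. Suppose that (2) fails for a sequence $\phi^k\in\cH$ with $|\phi^k-G_{L_k}|\le R$ and $L_k\to\infty$. Then there are $\omega$-psh functions $\psi^k\le\phi^k$, each equal to $\phi^k$ at some point of $W$, and points $y_k$ with $\nu(\psi^k,y_k)\ge1/a$. As $G_{L_k}$ is non-positive and vanishes on $W$, we have $|\sup_X\psi^k|\le R$. By (F1) we may pass to a subsequence so that $\psi^k\to\psi$ in $L^1$ and $y_k\to y$. The limit is $\omega$-psh and satisfies $\psi\le G+R$ almost everywhere, hence everywhere. But $\nu(\psi,y)\ge1/a$ by (F2), contradicting Lemma \ref{lem:rigid}.

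For (1) we first bound the mass of each ball from below. Fix $j$, and let $\varrho$ be a smooth potential for $\omega$ near $\overline B_j$. Set $w:=\varrho+\phi$ and $K:=R+c_j+\sup_{B_j}|\varrho|$. Then
$$w\ge-K\ \text{ on }\partial B_j,\qquad w\le\max(c_j\log s,-L)+K\ \text{ on }B_j.$$
Put $c':=(1-\delta)c_j$, fix $\ell>(2K+1)/\delta$, and consider the plurisubharmonic function
$$v:=\max(c'\log s,-\ell)-K-1.$$
We have $v<w$ on $\partial B_j$. The measure $(dd^cv)^n$ has mass $(c')^n$ and is carried by the sphere $\{c'\log s=-\ell\}$. If $L>\ell+2K+1$, then on this sphere
$$w\le\max\Big(-\frac{\ell}{1-\delta},-L\Big)+K<-\ell-K-1=v.$$
The comparison principle of Bedford-Taylor \cite{BedfordTaylor} states that $\int_{\{w<v\}}(dd^cv)^n\le\int_{\{w<v\}}(dd^cw)^n$ for bounded plurisubharmonic functions with $w\ge v$ at the boundary. It gives
$$\int_{B_j}\omega_\phi^n\ge(c')^n=(1-\delta)^{2n}r_j^{2n}\ge(1-C\delta)\,b_j.$$
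For $L$ large this holds for all $j$. The total mass is $1$ and $b_i\le C\delta^{2n}$, so for each $i$
$$\int_{B_i}\omega_\phi^n\le1-(1-C\delta)\sum_{j\ne i}b_j\le1-(1-C\delta)(1-\delta-b_i)\le C\delta.$$
This is at most $1/(2n+1)$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imprecise}]
Choose $a>4n(n+1)\kappa$, and then $\delta$, $R$ and $L$ as in Proposition \ref{prop:example}. By Theorem \ref{thm:precise} and Lemma \ref{lem:transport}, each $\phi\in\cH$ with $|\phi-G_L|\le R$ has the required property. By (F1) there are elements of $\cH$ arbitrarily close to $G_L$ in $C^0$. Since $R$ is arbitrary, we obtain $C^0$-balls of any radius.

For the density statement, note that
$$\int_X|G_L|\,\omega^n\le\int_X|G|\,\omega^n\le C\sum_jr_j^2\,b_j\le C\delta^2.$$
So potentials with the required property accumulate at $0$ in $L^1$. Replacing the reference form $\omega$ by $\omega_{\phi_*}$, for some $\phi_*\in\cH$, translates potentials and rays by $\phi_*$ and changes $\cM$ by a constant. Hence they accumulate at every $\phi_*\in\cH$.
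\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Why does it work?}
On a Riemann surface the sets $\{\psi_\lambda<\phi\}=\{h<\lambda\}$ form a Hele-Shaw flow, with sources at the poles of $\psi_\lambda$, in a medium whose capacity to hold fluid is $\omega_\phi$ \cite{RWDiscs}. The contact set is the part that is still dry. In \cite{RWRank} there is one source, and its strength is raised until it exhausts the class. At that moment the envelope is a fixed function, independent of $\phi$ up to a constant, and the dry set is the locus where $\phi$ comes closest to that function. Ross and Witt Nystr\"om choose $\phi$ so that this locus is an arc.

Lemma \ref{lem:rigid} is an analogue of this rigidity. It holds in all dimensions and needs no subvarieties. We choose $\phi$ to have a deep well at each $p_j$, so that almost all the mass of $\omega_\phi^n$ sits on many small islands. A function lying below $\phi$ can touch it outside the balls $B_j$ only by descending into all the wells, and then it has no mass left for a large pole. So wherever the sources are placed, a large pole can appear only after the dry set has retreated into the balls.

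The dry set of a classical ray cannot break into pieces. This is Proposition \ref{prop:connected}, which is analogous to Atiyah's connectedness theorem for moment maps \cite{Atiyah}. Hence, by the time a large pole appears, almost all the mass has been flooded. The ray is therefore governed by small poles, and for these the entropy term in $\cM$ outweighs the others.

Theorem \ref{thm:imprecise} is not vacuous, since small smooth rays do exist. Suppose that $\omega_\phi=\beta$ on a coordinate ball $\{|z|^2<2q_0\}$, which can be arranged by a $C^0$-small change of $\phi$. Let $f\ge0$ be a smooth convex function on $[0,\infty)$ that is not identically zero and vanishes on $[q_0,\infty)$. Define $q=q(z,t)\ge 0$ by $|z|^2=qe^{tf'(q)}$, and put
$$\phi_t:=\phi-|z|^2+q+t\big(qf'(q)-f(q)\big)$$
on the ball, and $\phi_t:=\phi$ elsewhere. This is the usual rotation invariant geodesic, obtained by adding $tf$ to the Legendre transform of $|z|^2$ in the variable $\log|z|^2$. It is a smooth ray with initial velocity $-f(|z|^2)$.

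\subsection{Extensions and Questions}
Our argument relies on the freedom to choose the initial point, so it says nothing about the remaining implication in Donaldson's conjecture.

\begin{question}
Suppose $X$ has no holomorphic vector fields and $[\omega]$ contains no cscK metric. Is there a smooth geodesic ray, from some initial point, along which $\cM$ decreases?
\end{question}

We would guess that the answer is yes when $\cM$ has negative slope along some weak ray, and that it can be no for classes on the boundary of stability. We have no proof of either statement.

The wells in our examples are deep. So although the potentials we construct are $L^1$-dense, they are far in the $C^0$ norm from the potentials they approximate.

\begin{question}
Does the conclusion of Theorem \ref{thm:imprecise} hold for a set of initial potentials that is dense in $\cH$ for the $C^0$ norm?
\end{question}

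With shallow wells, contact at one point no longer forces an envelope into the distant wells. A positive answer would thus seem to need a local version of Lemma \ref{lem:rigid}.

\end{document}
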